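# Exotic Stein fillings of one singularity link with all fundamental groups of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmedov and Ozbagci showed that every finitely presented group $G$ is the fundamental group of infinitely many exotic Stein fillings of some singularity link, which depends on a presentation of $G$. We show that the link can be chosen independently of the relators. For $g\ge k+10$, the link of $z_1^2+z_2^{2g+1}+z_3^{4g+2}=0$ works for all finitely presented groups with $k$ generators. The bound on $g$ is optimal up to the additive constant. We also determine, up to an error of $2$, the least genus of a Lefschetz fibration over $S^2$ with a given fundamental group.

## 1. Introduction

An *exotic family* is an infinite family of homeomorphic, pairwise non-diffeomorphic 4-manifolds. Let $\Sigma_g^r$ be the compact oriented surface of genus $g$ with boundary components $\delta_1,\dots,\delta_r$. For $r\ge1$ and $n_i\geq 1$, let $Y(g;n_1,\dots,n_r)$ be the contact 3-manifold supported by the open book
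$$\big(\Sigma_g^r,\ t_{\delta_1}^{n_1}\cdots t_{\delta_r}^{n_r}\big).$$
It is a Seifert fibered singularity link with its canonical contact structure [AO1, §4].

### Previous results

The first exotic families of Stein fillings were found in [AEMS]. Akhmedov and Ozbagci [AO2] realized each finitely presented group by an exotic family of Stein fillings of some $Y(g;2,\dots,2)$, where $g$ grows with the syllable lengths of the relators. Yasui [Ya] also prescribed the homology and a large class of intersection forms. His boundaries depend on these data and are not claimed to be singularity links. Exotic families for some minimally elliptic links appear in [BNP].

For a *fixed* contact manifold, the infinite families of fundamental groups that I know to have been realized are special ones. Examples are $\mathbb Z\oplus\mathbb Z/n$ in [AO1] and the groups in [OS, Ba2, Oz, Ak]. A fixed contact manifold can also have Stein fillings of unbounded Euler characteristic [BV, DKP, BMV].

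### New results

For a finitely presented group $G$, let $h(G)$ be the least $h$ such that $G$ is a quotient of the closed surface group $\pi_1(\Sigma_h)$. If $G$ has $k$ generators, then $h(G)\le k$.

**Theorem A.** *Let $r\ge1$ and $n_1,\dots,n_r\ge1$. For every finitely presented group $G$ with*
$$h(G)\le g-2r-8,$$
*the singularity link $Y(g;n_1,\dots,n_r)$ has an exotic family of Stein fillings with fundamental group $G$. There are such families with arbitrarily large $b_2^+$.*

**Corollary B.** *All links below carry their canonical contact structures.*

1. *For $g\ge k+10$, every finitely presented group with $k$ generators is realized by an exotic family of Stein fillings of the link of $z_1^2+z_2^{2g+1}+z_3^{4g+2}=0$. This link is the circle bundle of Euler number $-1$ over $\Sigma_g$.*
2. *If $G$ has trivial center, the least $g$ for which this circle bundle has an exotic family of Stein fillings with group $G$ lies between $h(G)$ and $h(G)+10$.*
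3. *Every finitely presented group with two generators is realized by an exotic family of Stein fillings of the link of $z_1^9+z_2^9+z_3^9=0$. Hence every finitely presented group embeds in the fundamental group of a Stein filling of this one link.*
4. *A set of finitely presented groups is realized by Stein fillings of a single contact 3-manifold if and only if the ranks of the groups are bounded.*
5. *For $g\ge h(G)+10$, there is an exotic family of closed symplectic 4-manifolds with group $G$, each carrying a genus $g$ Lefschetz pencil with one base point.*

Korkmaz [Ko2] defined $g(G)$ as the least genus of a Lefschetz fibration over $S^2$, with a section, whose total space has fundamental group $G$. The general upper bounds in [ABKP, Ko2, Kb, KM] depend on the relators. The recent construction [AC] has genus $3k$, but uses a presentation on $k$ generators in which no generator occurs twice in a relator.

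**Theorem C.** *For every finitely presented group $G$,*
$$h(G)\le g(G)\le h(G)+2.$$
*For every $g\ge2$, there is a genus $g$ Lefschetz fibration over $S^2$ with $b_1=2g-4$ that has singular fibers, all of them irreducible.*

Korkmaz asked whether $b_1\le g$ for nontrivial fibrations. Baykur found examples with $b_1=g+1$ and asked whether that is the maximum [Ba1, §4.3 and Question 20]; see also [Kn]. Theorem C shows that it is not when $g\ge6$. Corollary B(5) shows the same for pencils when $g\ge22$.

### Method and credit

We build the page from a central surface $F$ of genus 3 and three kinds of attached pieces. One carries the group, one carries a knot surgery, and the others carry the binding. Each piece can supply an arbitrarily high power of the twists about its common boundary with $F$, at a cost in $\operatorname{Mod}(F)$ that does not depend on the power. A high power of the boundary multitwist of $F$ then pays these costs and also pays for any number of relators. The main new ingredients are Proposition 3.1 and the word $W_m$ of §4.

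Several ideas come from earlier work.

- Lemma 2.1 distills the mechanism behind the long factorizations of [BKM, BV, DKP, BMV]. Positive words that swap subsurfaces were used in [BV].
- Adding relators by twisted fiber sums is from [ABKP, Ko2].
- Knot surgery on a torus meeting each fiber twice is from [FS2]. Its use for Stein fillings, together with Boyer's theorem, is from [AEMS].
- The block $\Theta$ in §4 is a version of half of the generalized Matsumoto fibration [Ko1].

## 2. An order on mapping class groups

Mapping classes fix the boundary pointwise and are composed as functions. The right-handed Dehn twist about $c$ is $t_c$.

A *word* is a finite sequence of right-handed twists. In equations it stands for its product. For a diffeomorphism $f$, the word $W^f$ is obtained by applying $f$ to each curve of $W$, so its product is $fWf^{-1}$.

A word $W$ on a surface $S$ defines a Lefschetz fibration $X(W)\to D^2$. The group $\pi_1X(W)$ is the quotient of $\pi_1S$ by the normal closure of the curves of $W$. If $\partial S\neq\emptyset$ and the curves are nonseparating, then $X(W)$ is a Stein filling of the contact manifold supported by $(S,W)$ [LP, AkO, Pl].

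We use the chain and lantern relations, and the identity $t_at_b(a)=b$ for curves meeting once [FM]. We also use the *star relation* [Ge]: if disjoint curves $a_1,a_2,a_3$ each meet $b$ once, then $(t_{a_1}t_{a_2}t_{a_3}t_b)^3$ is the boundary multitwist of the three-holed torus that is a neighborhood of the four curves.

For a compact connected surface $S$, write $u\le v$ in $\operatorname{Mod}(S)$ if $vu^{-1}$ is the product of a possibly empty word in nonseparating curves. This preorder is invariant under left and right multiplication. An inequality on a subsurface remains true on $S$.

Call $u$ *bounded* if there is $\Phi\in \operatorname{Mod}(S)$ with $u^m\le\Phi$ for all $m\ge0$. Conjugates of bounded elements are bounded. So are products of commuting bounded elements, and elements lying below a bounded element.

**Lemma 2.1.** *Let $S$ have genus at least $2$. If $c$ is nonseparating, or separates $S$ into two pieces of positive genus, then $t_c$ is bounded.*

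*Proof.* Take a chain $c_1,c_2,c_3,c_4$ and write $t_i=t_{c_i}$. Let $d,e$ be the boundary curves of a neighborhood of $c_1\cup c_2\cup c_3$. Each meets $c_4$ once. By the chain relation,
$$t_et_d=(t_1t_2t_3)^4\ge t_1^4 .$$
Using $t_at_b(a)=b$ repeatedly, choose $\psi_1,\psi_2\ge1$ with $\psi_1(c_1)=d$ and $\psi_2(e)=c_1$. Then
$$t_d^m\le t_d^m\psi_1=\psi_1t_1^m,\qquad t_e^m\le\psi_2t_e^m=t_1^m\psi_2 .$$
So $t_1^{4m}\le t_e^mt_d^m\le t_1^m\psi_2\psi_1t_1^m$, and hence $t_1^m\le t_1^{2m}\le\psi_2\psi_1$. All nonseparating twists are conjugate, so this proves the first case.

Now let $c$ separate. On each side of $c$ choose a nonseparating curve $a_\pm$ and a band sum $a'_\pm$ of $a_\pm$ with $c$. These four nonseparating curves bound a four-holed sphere containing $c$. The lantern relation gives
$$t_{a_+}t_{a_+'}t_{a_-}t_{a_-'}=t_ct_{c'}t_{c''}.$$
After capping $\partial S$, the curves $c',c''$ have homology classes $\pm[a_+]\pm[a_-]\ne0$, so they are nonseparating. Thus $t_c$ lies below a product of commuting bounded elements. ∎

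Let $\Delta_S$ be the product of the twists about all boundary components of $S$. It is central.

**Lemma 2.2.** *Let $S$ be $\Sigma_1^1$, or have genus at least $2$ and nonempty boundary. For every $w\in\operatorname{Mod}(S)$ there is $m\ge1$ with $w\le\Delta_S^m$.*

*Proof.* The group is generated by nonseparating twists [FM], and these are all conjugate. So it suffices to find $N\geq 1$ and one nonseparating curve $a$ with $t_a\le\Delta_S^N$. If $\partial S$ is connected, the even chain relation does this.

Otherwise we induct on the number of boundary components. Remove from $S$ a pair of pants bounded by two boundary components $\delta,\delta'$ and an interior curve $f$. Call the remainder $S'$. Choose a nonseparating curve $a\subset S'$ and a band sum $a'$ of $a$ with $f$.

The lantern relation gives $t_\delta t_{\delta'}t_at_{a'}\ge t_f$, because its other two interior curves become isotopic to $a$ when $\delta,\delta'$ are capped. Hence $\Delta_St_at_{a'}\ge\Delta_{S'}$.

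By Lemma 2.1, some $\Phi\in\operatorname{Mod}(S')$ bounds all powers of $t_at_{a'}$. By induction, $\Delta_{S'}^N\ge t_a\Phi$ for some $N$. Then
$$\Delta_S^N(t_at_{a'})^N\ge\Delta_{S'}^N\ge t_a(t_at_{a'})^N,$$
so $\Delta_S^N\ge t_a$. ∎

We will also use that the fundamental group of a compact surface of positive genus is normally generated by finitely many nonseparating curves. Take a standard system of curves on the handles, and the band sums of one of them with the boundary components.

## 3. Two extra handles suffice

Let $I\cong\Sigma_h^1$ have boundary $\eta$, and let $C\cong\Sigma_2^2$ have boundary $\eta\cup\varepsilon$. Put $H=I\cup_\eta C\cong\Sigma_{h+2}^1$. Fix disjoint one-holed tori $J_1,J_2\subset C$ with boundaries $\gamma_1,\gamma_2$.

Let $\rho:H\to\Sigma_h$ collapse $C$ to a point. A curve is *good* if it is nonseparating and its image under $\rho$ is null-homotopic.

**Proposition 3.1.** *There are an integer $a\ge0$ and a word $P_0$ in good curves such that*
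$$P_0=t_\eta^{-1}\,t_\varepsilon\,\omega,\qquad\text{where }\omega=(t_{\gamma_1}t_{\gamma_2})^a .$$

*Proof.* Collapse $J_1,J_2$ to points $p_1,p_2$. This gives a surface $H_0$, which is the union of $I$ and an annulus containing $p_1,p_2$. The map $\rho$ factors through $H_0$.

Present $H_0$ as the double cover of a round disk branched at $2h+1$ points. Arrange that $I$ is the preimage of a smaller concentric disk containing the branch points, and that $\{p_1,p_2\}$ is the preimage of one point $p$.

Moving $p$ along a loop that avoids the branch points moves the pair $\{p_1,p_2\}$, and so gives an element of $\operatorname{Mod}(H_0,\{p_1,p_2\})$. A simple loop around one branch point gives a half twist. Choose the direction of travel that makes it right-handed.

The concentric circle through $p$, in this direction, is a product of $2h+1$ such loops. Traversing it twice rotates the core of the annulus through a full turn. This produces a right-handed twist outside the core and a left-handed twist inside it. Therefore
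$$t_\varepsilon t_\eta^{-1}=(\sigma_1\cdots\sigma_{2h+1})^2\quad\text{in }\operatorname{Mod}(H_0,\{p_1,p_2\}),\tag{1}$$
where $\sigma_i$ is the right-handed half twist in a disk $D_i$ containing $p_1,p_2$.

The preimage $S_i\subset H$ of $D_i$ is a copy of $\Sigma_2^1$. All its nonseparating curves are good, since $S_i$ maps to a disk in $H_0$. Choose a chain $c_1,\dots,c_5$ in $S_i$ with $c_1,c_2\subset J_1$ and $c_4,c_5\subset J_2$. Consider the Garside word
$$\tilde\sigma_i=t_{c_1}(t_{c_2}t_{c_1})\cdots(t_{c_5}t_{c_4}t_{c_3}t_{c_2}t_{c_1}).$$
It sends $c_j$ to $c_{6-j}$, so it exchanges $J_1$ and $J_2$. Its square is $(t_{c_1}\cdots t_{c_5})^6$. This equals $t_{\partial S_i}$ by the chain relation, since the other boundary curve of the chain bounds a disk. So $\tilde\sigma_i$ induces a square root of the boundary twist in $\operatorname{Mod}(D_i,\{p_1,p_2\})\cong\mathbb Z$. That square root is $\sigma_i$.

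A mapping class of $H$ that preserves $J_1\cup J_2$ and induces the identity in $\operatorname{Mod}(H_0,\{p_1,p_2\})$ is supported in $J_1\cup J_2$. Thus (1) gives
$$(\tilde\sigma_1\cdots\tilde\sigma_{2h+1})^2=u_1u_2\,t_\varepsilon t_\eta^{-1},\qquad u_j\in\operatorname{Mod}(J_j).$$
By Lemma 2.2, for large $a$ each $t_{\gamma_j}^au_j^{-1}$ is a word in nonseparating curves of $J_j$. Multiply on the left by these two words. ∎

Now fix a surjection $\pi_1\Sigma_h\to G$ onto a finitely presented group. Its kernel is normally generated by finitely many elements $v_1,\dots,v_l$.

**Proposition 3.2.** *There are $\nu\ge1$ and a nonempty word $R$ in nonseparating curves of $H$ such that $R=t_\varepsilon^\nu$ and the curves of $R$ normally generate the kernel of $\pi_1H\to\pi_1\Sigma_h\to G$.*

*Proof.* Let $U_0$ be a word in nonseparating curves of $C$ that normally generate $\pi_1C$ and include a curve $\alpha\subset J_1$.

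By Lemma 2.1, some $\Phi\in\operatorname{Mod}(C)$ bounds all powers of $\omega$. By Lemma 2.2, there is $N\geq 1$ with
$$(t_\varepsilon t_\eta)^N\ge U_0\Phi\ge U_0\,\omega^N .$$
So $(t_\varepsilon t_\eta)^N\omega^{-N}=P'U_0$ for a word $P'$ in nonseparating curves of $C$. Then
$$R_0:=P_0^NP'U_0=t_\varepsilon^{2N}.$$
The curves of $R_0$ are good and include those of $U_0$. Hence they normally generate exactly $\ker\rho_*$.

Next we find, for each $i$, a simple closed curve $\beta_i\subset H$ that meets $\alpha$ once and whose image under $\rho$ represents the conjugacy class of $v_i^{\pm1}$. Start with a curve $\beta\subset J_1$ meeting $\alpha$ once. Cut $H$ along $\alpha$ and cap the two new circles by disks, extending $\rho$ over them by a constant. The curve $\beta$ becomes an arc joining the disks.

Push one disk around a loop that avoids the other disk and maps to $v_i$. The loop need not be simple. The image of the arc is embedded, and in the capped surface it is homotopic rel endpoints to the old arc followed by the loop. Remove the disks and reglue to obtain $\beta_i$.

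Put
$$R=R_0\,R_0^{t_{\beta_1}}\cdots R_0^{t_{\beta_l}} .$$
Since $t_\varepsilon$ is central, $R=t_\varepsilon^{2N(l+1)}$. Modulo the normal closure of $\beta_i$, each curve $t_{\beta_i}(c)$ is conjugate to $c$. So all curves of $R$ die in $G$. Conversely, $t_{\beta_i}(\alpha)$ is conjugate to $\alpha\beta_i^{\pm1}$, so the normal closure of the curves of $R$ contains every $\beta_i$. ∎

**Proof of Theorem C.** The fundamental group of a fiber surjects onto that of the total space, so $h(G)\le g(G)$. Capping $\varepsilon$ in Proposition 3.2 gives a genus $h+2$ Lefschetz fibration over $S^2$ with a section and fundamental group $G$. It has singular fibers, and its vanishing cycles are nonseparating. For the last statement, take $G=\pi_1\Sigma_{g-2}$. ∎

## 4. A block that carries a knot surgery

**Lemma 4.1.** *There exist a closed genus $3$ surface $B$, a disk $O\subset B$, a surface $E\cong\Sigma_7^1$ with boundary $s$, a map $q:E\to B$, a word $\Theta$ in nonseparating curves of $E$, and a diffeomorphism $\theta$ representing $\Theta$, with the following properties. Write $B^\circ=B\setminus\operatorname{int}O$.*

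**(a)** *The set $q^{-1}(B^\circ)$ consists of two copies of $B^\circ$, each mapped diffeomorphically by $q$. The map $\theta$ exchanges them and satisfies $q\theta=q$ there. For some integer $\kappa$, the map $\theta^2$ is isotopic to $t_s^\kappa$ rel $q^{-1}(B^\circ)$.*

**(b)** *The map $q_*:\pi_1E\to\pi_1B$ is onto. Its kernel is normally generated by $s$ and the curves of $\Theta$.*

**(c)** *The manifold $X(\Theta)$ contains a copy of $B^\circ\times D^2$ that meets $\partial X(\Theta)$ in $B^\circ\times\partial D^2$. This intersection is the mapping torus of $\theta|_{q^{-1}(B^\circ)}$, and its projection to $B^\circ$ is given by $q$.*

*Proof.* By Riemann's existence theorem, choose a genus 3 Riemann surface $B$ and a meromorphic function $\mu$ of degree 4 on it, with simple critical points and distinct finite critical values. Let $O$ be a disk containing the four poles $b_i$ in its interior. Rescale $\mu$ so that $\mu(B^\circ)$ and all critical values lie in $\{|u|<1/2\}$.

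Let $D$ be the closed unit disk, and let $\Gamma=\{(z,u):u=\mu(z)\}\subset B\times D$. Let $\chi_0:H_1(B\setminus\{b_i\})\to\mathbb Z/2$ vanish on $H_1(B^\circ)$ and take the value $1$ on a small loop around each $b_i$. On loops in $B\times D$ that avoid $\Gamma$ and the disks $\{b_i\}\times D$, put
$$\chi=\chi_0+\big(\text{winding number of }u-\mu(z)\big)\pmod 2 .$$
This character vanishes on the meridians of $\{b_i\}\times D$ and is $1$ on the meridian of $\Gamma$. It therefore defines a double cover $\hat V\to B\times D$ branched along $\Gamma$. Near $\Gamma$ the cover is locally $w^2=u-\mu(z)$.

The projection $\hat V\to D$ is a Lefschetz fibration. A regular fiber is a double cover of $B$ branched at four points, so it has genus 7. The normalization of a singular fiber is a double cover of $B$ branched at two points, so it is connected. Hence the vanishing cycles are nonseparating.

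Let $O'$ be the component of $\{|\mu|>2\}$ containing $b_1$. Delete one of the two lifts of $O'\times D$ from $\hat V$. The result is a Lefschetz fibration $X(\Theta)$. Let $E$ be its fiber over $u=1$, and let $q$ be the projection to $B$.

(a) Where $|\mu(z)|\le1/2$ and $|u|=1$, the function $1-\mu(z)/u$ has positive real part. So there $\chi$ equals $\chi_0$ plus the winding number of $u$. It follows that $q$ is a trivial cover over $B^\circ$. It also follows that the monodromy can be taken to be the deck transformation over $\{|\mu|\le1/2\}$. The rest of $E$ consists of three disks and a collar of $s$, and $\theta^2$ is supported there. This proves (a).

(b) The part of $\hat V$ over $\{|\mu|\le1\}\subset B$ deformation retracts to the ramification curve, by lifting the linear homotopy from $u$ to $\mu(z)$. That curve is a copy of $\{|\mu|\le1\}$. The part of $\hat V$ over each of the four complementary disks is a union of two 4-balls along a circle, so it is simply connected. By van Kampen's theorem, $\hat V\to B$ is an isomorphism on $\pi_1$. This is (b).

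(c) The part over $B^\circ\times D$ is $\{(z,w):z\in B^\circ,\ |w^2+\mu(z)|\le1\}$, a disk bundle over $B^\circ$. Its boundary circle bundle is the stated mapping torus. The product structure of that circle bundle extends over the disk bundle. ∎

Choose disjoint subsurfaces $B_1\cong\Sigma_1^1$ and $B_2\cong\Sigma_2^1$ in the interior of $B^\circ$. Let $M,M'\subset E$ be the lifts of $B_1$, and let $L,L'$ be the lifts of $B_2$. Put $E_0=E\setminus\operatorname{int}(L\cup L')$. Choose a nonseparating curve $x\subset M$ and put $c=\theta(x)\subset M'$.

Join one side of $x$ to $\partial L$ and to $\partial L'$ by two disjoint arcs in $E_0\setminus M'$ whose interiors miss $x$. Thicken the union of $x$, the arcs, $L$ and $L'$, staying on that side of $x$. This gives a subsurface $A\cong\Sigma_4^2$ whose boundary consists of $x$ and another curve $y$. The surface
$$E'=\overline{E\setminus A}\cong\Sigma_2^3$$
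has boundary $s\cup x\cup y$ and contains $M'$.

Both $x\cup c$ and $y\cup c$ have connected complement in $E_0$. So there is $\tau\in\operatorname{Mod}(E_0)$ with $\tau(x)=y$ and $\tau(c)=c$.

Let $\varphi\in\operatorname{Mod}(B_2)$ act on $L$ via $q$, and as the identity on the rest of $E$. For $m\ge0$ define the words
$$\Lambda_m=\Theta\,\Theta^{t_x^m},\qquad W_m(\varphi)=\Lambda_m\,\Lambda_m^{\varphi\tau}.$$
The product of $\Lambda_m$ is $\theta t_x^m\theta t_x^{-m}=t_s^\kappa t_c^mt_x^{-m}$. Hence
$$W_m(\varphi)=t_s^{2\kappa}\,t_c^{2m}\,(t_xt_y)^{-m}\quad\text{for every }\varphi.\tag{2}$$

Every monic symmetric integral Laurent polynomial with value $1$ at $1$ is the Alexander polynomial of a fibered knot [Bu]. So for each $j\ge1$ there is a genus 2 fibered knot $K_j\subset S^3$ with Alexander polynomial
$$\mathcal A_j(t)=t^2-1+t^{-2}+j\,(t-2+t^{-1}).$$
Let $\varphi_j\in\operatorname{Mod}(B_2)$ be its monodromy. Fix a word $U_1$ in nonseparating curves of $E'$ that normally generate $\pi_1E'$.

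**Lemma 4.2.** *The Lefschetz fibration $N_j=X(W_m(\varphi_j)\,U_1)$, with fiber $E$, is simply connected.*

*Proof.* Let $\pi$ be any homomorphism from $\pi_1E$ that kills $s$, $\pi_1M'$ and the curves of $\Theta$. By Lemma 4.1(b), it factors through $\pi_1B$. The induced map kills $\pi_1B_1$. It therefore kills $\pi_1(B\setminus\operatorname{int}B_2)$, since $B\setminus\operatorname{int}B_2$ deformation retracts to $B_1$.

So $\pi$ kills $\pi_1E_0$. Using paths in $E_0$, it restricts on $L$ and $L'$ to well-defined homomorphisms $\lambda,\lambda'$ from $\pi_1B_2$, whose images generate the image of $\pi$. The factorization through $\pi_1B$ gives $\lambda=\lambda'$.

Apply this to the quotient map $\pi:\pi_1E\to\pi_1N_j$. The homomorphism $\pi\circ(\varphi_j\tau)_*$ also satisfies the hypotheses, because $\varphi_j\tau$ preserves $E_0$ and $W_m(\varphi_j)$ contains $\Theta^{\varphi_j\tau}$. Its two restrictions are $\lambda\varphi_{j*}$ and $\lambda'$.

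Hence $\lambda\varphi_{j*}=\lambda$. So $\lambda$ factors through
$$\pi_1B_2/\langle\!\langle v^{-1}\varphi_{j*}(v):v\in\pi_1B_2\rangle\!\rangle=\pi_1S^3=1.\qquad∎$$

## 5. The fillings

Let $g,r,n_i,G$ be as in Theorem A. Put $h=g-2r-8$ and fix a surjection $\pi_1\Sigma_h\to G$.

### The page

Let $F$ have genus 3 and $3r+3$ boundary components, named $\eta$, $x$, $y$ and $f_{i1},f_{i2},f_{i3}$ for $1\le i\le r$. Attach to $F$:

- the surface $I$ along $\eta$;
- the surface $A$ along $x\cup y$;
- for each $i$, a four-holed sphere $Q_i$ along $f_{i1}\cup f_{i2}\cup f_{i3}$, with fourth boundary component $\delta_i$.

The result $\Sigma$ has genus $3+h+5+2r=g$ and boundary $\delta_1\cup\dots\cup\delta_r$.

Embed $C$ in $F$, matching $\eta$, so that $\varepsilon$ separates $F$ into pieces of genus 2 and 1. Independently, embed $E'$ in $F$, matching $x$ and $y$. These two subsurfaces of $F$ may overlap. Now $H$ and $E$ are subsurfaces of $\Sigma$.

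Extend $\rho$ to $\Sigma$ by collapsing everything outside $I$. Put $\Sigma'=\overline{\Sigma\setminus A}$. Call a word *admissible* if its curves lie in $\Sigma'$, are nonseparating in $\Sigma$, and have null-homotopic images under $\rho$.

Say that a word *crosses* $Q_i$ if, for each two of $f_{i1},f_{i2},f_{i3}$, it contains a curve in $F\cup Q_i$ that meets $Q_i$ in a single arc joining those two. Both properties are preserved by conjugation by $\operatorname{Mod}(F)$.

**Lemma 5.1.** *There are $w_0,\dots,w_r\in\operatorname{Mod}(F)$ such that, for every $m\ge0$, the following hold in $\operatorname{Mod}(\Sigma')$.*

**(a)** *$1=t_\eta^m\,w_0\,P$ for some admissible word $P$.*

**(b)** *$t_{\delta_i}=(t_{f_{i1}}t_{f_{i2}}t_{f_{i3}})^m\,w_i\,P$ for some admissible word $P$ crossing $Q_i$.*

*Proof.* (a) By Lemma 2.1, $u=t_\varepsilon\omega$ is bounded in $\operatorname{Mod}(F)$, say by $\Phi$. Proposition 3.1 gives
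$$1=t_\eta^m\,\Phi^{-1}\,(\Phi u^{-m})\,P_0^m .$$
Here $\Phi u^{-m}$ is a word in nonseparating curves of $F$, so we can take $w_0=\Phi^{-1}$.

(b) Drop the index $i$. The lantern relation in $Q$ writes $t_\delta t_{f_1}t_{f_2}t_{f_3}$ as the product of the twists about three curves $e_{12},e_{23},e_{31}$, in a suitable order. Here $e_{jk}$ bounds a pair of pants with $f_j$ and $f_k$.

Choose a nonseparating curve $a$ in $F$ and an arc in $F$ from $f_1$ to $f_2$ that meets $a$ once. Close up the arc through the pair of pants bounded by $e_{12},f_1,f_2$, obtaining a curve $b$. The star relation reads
$$t_{e_{12}}t_dt_{d'}=(t_{f_1}t_{f_2}t_at_b)^3,\qquad d,d'\subset F.$$

The right side contains the subsequence $\psi=t_bt_{f_1}t_at_b$, using the first two occurrences of $t_b$. Move these four letters to the front, conjugating the letters that they pass. The right side becomes $\psi P't_b$, where $P'$ is a word in nonseparating curves of $F\cup Q$.

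Since $\psi(a)=f_1$, we have $\psi=t_{f_1}^m\psi t_a^{-m}=t_{f_1}^mt_a^{-m}\psi^{t_a^m}$. Let $\Phi$ bound the powers of $t_a$ in $\operatorname{Mod}(F)$. As $t_{f_1}$ is central in $\operatorname{Mod}(F)$,
$$t_{e_{12}}=t_{f_1}^m\cdot\big(t_d^{-1}t_{d'}^{-1}\Phi^{-1}\big)\cdot\big[(\Phi t_a^{-m})\,\psi^{t_a^m}P'\,t_b\big].$$
The middle factor lies in $\operatorname{Mod}(F)$ and does not depend on $m$. The last factor is an admissible word containing $t_b$.

In the same way, extract $t_{f_2}^m$ from $t_{e_{23}}$ and $t_{f_3}^m$ from $t_{e_{31}}$. Substitute these three expressions into the lantern relation. Then move the boundary twists of $F$ and the three middle factors to the left. This only conjugates the admissible words by elements of $\operatorname{Mod}(F)$. ∎

### The factorization

Put $\Psi=\prod_i t_{\delta_i}^{n_i}$ and
$$\Omega_m=(t_xt_y)^m\,t_c^{-2m}\,t_s^{-2\kappa}\,\Psi\ \in\operatorname{Mod}(\Sigma').$$
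Rewrite $\Omega_m$ in three steps.

1. In each $t_{\delta_i}^{n_i}$, apply Lemma 5.1(b) to one factor with exponent $m$, and to the other factors with exponent $0$.
2. Insert the identity of Lemma 5.1(a).
3. Write $t_c^{-2m}=\Phi^{-1}(\Phi t_c^{-2m})$, where $\Phi$ bounds the powers of $t_c$ in $\operatorname{Mod}(F)$. Such a $\Phi$ exists because $c$ is nonseparating in $F$.

Every boundary twist of $F$ now appears to the power $m$. Collecting factors on the left as before gives
$$\Omega_m=\Delta_F^m\,w\,P^{(m)} .$$
Here $P^{(m)}$ is admissible and crosses every $Q_i$, and $w\in\operatorname{Mod}(F)$ **does not depend on $m$**.

Let $U=U_1U_2U_3$. The word $U_1$ is from §4. The word $U_2$ consists of nonseparating curves of $F$ that normally generate $\pi_1F$. Finally $U_3=(t_at_{a'})^{6\ell+1}$, where $a,a'\subset F$ meet once and $\ell\ge1$ is arbitrary. Let $R=t_\varepsilon^\nu$ be the word of Proposition 3.2.

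The element $Ut_\varepsilon^\nu$ lies in $\operatorname{Mod}(F)$. By Lemma 2.2, we can fix $m$ with $\Delta_F^mw\ge Ut_\varepsilon^\nu$. Then
$$\Omega_m=U\,R\,P\quad\text{in }\operatorname{Mod}(\Sigma'),\tag{3}$$
where $P$ is admissible and crosses every $Q_i$. Combining (2) and (3),
$$\Psi=W_m(\varphi)\,U\,R\,P\quad\text{in }\operatorname{Mod}(\Sigma),\ \text{ for every }\varphi\in \operatorname{Mod}(B_2).\tag{4}$$
All curves in (4) are nonseparating. Therefore
$$X_j=X\big(W_m(\varphi_j)\,U\,R\,P\big)$$
is a Stein filling of $Y=Y(g;n_1,\dots,n_r)$.

**Lemma 5.2.** *We have $\pi_1X_j\cong G$ and $b_2^+(X_j)\ge2\ell$.*

*Proof.* Let $\mathcal N\subset\pi_1\Sigma$ be the normal closure of the vanishing cycles. The curves of $W_m(\varphi_j)$, $U$ and $P$ die under $\rho_*$, and those of $R$ die in $G$. So $\mathcal N\subset\ker(\pi_1\Sigma\to G)$.

Conversely, $\mathcal N$ contains the image of $\pi_1F$ because of $U_2$, and that of $\pi_1E$ by Lemma 4.2. Since $F\cap E=E'$ is connected, it contains the image of $\pi_1(F\cup A)$. Modulo these loops, $\pi_1(\Sigma\setminus\operatorname{int}I)$ is generated by the curves of $P$ that cross the $Q_i$. Thus $\mathcal N\supset\ker\rho_*$. By Proposition 3.2, the curves of $R$ supply the rest of the kernel.

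The subword $U_3$ embeds the Milnor fiber of $z_1^2+z_2^3+z_3^{6\ell+1}$ in $X_j$. That Milnor fiber has $b_2^+=2\ell$. ∎

## 6. Homeomorphism types

A simply connected compact oriented 4-manifold $N$ with connected boundary $Y'$ has an exact sequence
$$0\to H_2(Y')\to H_2(N)\to H_2(N)^*\xrightarrow{\ \partial\ }H_1(Y')\to0,\tag{5}$$
whose middle map is given by the intersection form.

We use the following theorem of Boyer [Bo, Theorem 0.7 and Proposition 0.8]. Let $N,N'$ be smooth manifolds of this kind with the same boundary $Y'$. Suppose that an isometry $H_2(N)\to H_2(N')$ induces an isomorphism of the sequences (5) that is the identity on $H_*(Y')$. If $N$ and $N'$ are spin, suppose also that they induce the same spin structure on $Y'$. Then the identity of $Y'$ extends to a homeomorphism $N\to N'$.

**Proposition 6.1.** *The $X_j$ fall into finitely many homeomorphism types rel boundary.*

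*Proof.* The manifolds $N_j$ of Lemma 4.2 are simply connected and have the same Euler characteristic. By (2), they have the same boundary open book $Y'$.

Split $H_2(N_j)=H_2(Y')\oplus\mathcal L_j$. The first summand is the radical of the intersection form. The lattice $\mathcal L_j$ has fixed rank, and by (5) its determinant is $\pm|\operatorname{Tors}H_1(Y')|$. There are finitely many integral lattices of given rank and nonzero determinant.

The map $\partial$ is determined modulo torsion by the duality formula $\partial(\lambda)\cdot v=\pm\lambda(v)$ for $v\in H_2(Y')$, where the sign is universal. So, once the lattice is fixed, there are finitely many possibilities for $\partial$. There are also finitely many spin structures on $Y'$. By Boyer's theorem, the $N_j$ fall into finitely many homeomorphism types rel boundary.

The manifold $X_j$ is obtained from $N_j$ by attaching $\overline{\Sigma\setminus E}\times D^2$ and then the Lefschetz handles of $U_2U_3RP$. These attachments depend only on the open book $Y'$ and not on $j$. So a homeomorphism $N_j\to N_{j'}$ rel boundary extends by the identity to $X_j\to X_{j'}$. ∎

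## 7. Diffeomorphism types

Capping the $\delta_i$ in (4), with $\varphi=\varphi_j$, gives a closed Lefschetz fibration $Z_j\to S^2$. We have
$$Z_j=X_j\cup_Y\mathcal C,$$
where $\mathcal C$ is a neighborhood of a regular fiber and $r$ sections of squares $-n_i$. The piece $\mathcal C$ does not depend on $j$. The manifold $Z_j$ is symplectic [GS, Theorem 10.2.18], and $b_2^+(Z_j)\ge2$ by Lemma 5.2.

Recall that *knot surgery* on a torus $T$ of square zero replaces $D^2\times T$ by the product of a knot exterior with $S^1$, matching the longitude with $\partial D^2$.

**Lemma 7.1.** *There are a closed 4-manifold $Z_0$ and a torus $T\subset Z_0$ of square zero, nonzero in real homology, such that each $Z_j$ is a knot surgery on $T$ using $K_j$ or its mirror.*

*Proof.* Let $Z_*$ be the closed fibration given by (4) with $\varphi=\mathrm{id}$. Let $\mathcal G$ be the group of diffeomorphisms $f$ of $\Sigma$ that preserve $L\cup L'$ and satisfy $qf=q$ there.

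The word $W_m(\mathrm{id})$ consists of four blocks $\Theta^f$, with $f$ equal to the identity on $L\cup L'$. The monodromy of each block lies in $\mathcal G$ and exchanges $L$ and $L'$. All twists in $URP$ are supported away from $L\cup L'$. Moreover, (4) holds up to isotopy within $\mathcal G$. For (2) this follows from Lemma 4.1(a), and (3) is a relation in $\operatorname{Mod}(\Sigma')$.

Choose four disjoint disks in $S^2$ carrying the four blocks. Over their complement, we can therefore build $Z_*$ so that the copies of $L\cup L'$ sweep out a product $B_2\times T'$. Here $T'$ is the double cover of the four-holed sphere that is nontrivial on each boundary circle.

By Lemma 4.1(c), this product extends over each of the four disks by a copy of $B_2\times D^2$. So $Z_*$ contains $B_2\times T$, where $T$ is $T'$ with four disks attached. Thus $T$ is a torus.

Let $\gamma\subset S^2$ enclose exactly the last two blocks. The manifold $Z_j$ is obtained by cutting $Z_*$ over $\gamma$ and regluing fiberwise by $\varphi_j$. The curve $\gamma$ lifts to two nonseparating circles in $T$, one corresponding to $L$ and one to $L'$. The regluing is supported over the first circle and is the identity near $\partial B_2$.

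So the regluing replaces $B_2\times T$ by the product of $S^1$ with the mapping torus of $\varphi_j^{\pm1}$, and changes nothing else. That mapping torus is the exterior of $K_j$ or its mirror, with longitude $\partial B_2$.

Define $Z_0$ by replacing $B_2\times T\subset Z_*$ with $D^2\times T$. Then $Z_j$ is the stated knot surgery. A regular fiber, with $L$ and $L'$ replaced by disks, meets $\{0\}\times T$ in two points of the same sign. So $[T]\ne0$ in real homology. ∎

For a closed oriented 4-manifold $Z$ with $b_2^+>1$, put
$$\mathcal{SW}_Z=\sum_{\mathfrak s}SW_Z(\mathfrak s)\,c_1(\mathfrak s)\ \in\ \mathbb Z\big[H^2(Z)/\mathrm{Tors}\big].$$
We use two standard facts.

- If $Z$ is symplectic, the coefficient of the canonical class is $\pm1$ [T1].
- If $Z_K$ is a knot surgery on a torus $T\subset Z$ that is nonzero in real homology, then $\mathcal{SW}_{Z_K}=\pm\,\mathcal{SW}_Z\cdot\mathcal A_K(t^2)$. Here $t$ is the Poincaré dual of $T$, and $\mathcal A_K$ is the symmetrized Alexander polynomial. This is the Fintushel–Stern formula [FS1]. Without assumptions on $\pi_1$, it follows from Taubes' product formula along essential 3-tori [T2] and the Meng–Taubes theorem [MT].

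**Proposition 7.2.** *Each diffeomorphism type occurs only finitely often among the $Z_j$, and only finitely often among the $X_j$.*

*Proof.* It suffices to consider oriented diffeomorphism types. By Lemma 7.1,
$$\pm\mathcal{SW}_{Z_j}=\mathcal{SW}_{Z_0}\,(t^4-1+t^{-4})+j\cdot\mathcal{SW}_{Z_0}\,(t-t^{-1})^2 .$$
The left side is nonzero, so $\mathcal{SW}_{Z_0}\ne0$. The group ring is a domain and $t\ne1$, so the element multiplied by $j$ is nonzero. Hence the largest absolute value of a coefficient of $\mathcal{SW}_{Z_j}$ tends to infinity with $j$. This proves the claim for the $Z_j$.

Next, the orientation-preserving mapping classes of $Y$ that extend over $\mathcal C$ form a subgroup $\mathcal E$ of finite index. (In fact all of them extend [AO1, Proposition 3.1].) To see this, write $Y$ as the union of $\Sigma\times\partial D^2$ and $r$ solid tori. The circle factor extends to a Seifert fibration over a surface of genus $g\geq 2$. By [Wa], every diffeomorphism of $Y$ is isotopic to a fiber-preserving one.

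Those that preserve the fiber orientation and each exceptional fiber form a subgroup of finite index. Such a map can be isotoped to be circle-equivariant and equal to the identity on the solid tori. On $\Sigma\times\partial D^2$ it then has the form $(z,u)\mapsto(f(z),\alpha(z)u)$ with $\alpha:\Sigma\to S^1$. The same formula extends it over $\Sigma\times D^2$, and the identity extends it over the neighborhoods of the sections.

Now suppose that there are orientation-preserving diffeomorphisms $\phi_j:X_{j_0}\to X_j$ for infinitely many $j$. Infinitely many of their boundary restrictions lie in one right coset of $\mathcal E$. For any two such indices, $\phi_j\phi_{j'}^{-1}$ extends to a diffeomorphism $Z_{j'}\to Z_j$. This contradicts the first part. ∎

**Proof of Theorem A.** By (4) and Lemma 5.2, the $X_j$ are Stein fillings of $Y$ with fundamental group $G$ and $b_2^+\ge2\ell$, where $\ell$ is arbitrary. By Proposition 6.1, infinitely many of them are homeomorphic rel boundary. By Proposition 7.2, infinitely many of those are pairwise non-diffeomorphic. ∎

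## 8. Proof of Corollary B

On the link of $z_1^a+z_2^b+z_3^{\operatorname{lcm}(a,b)}=0$, the function $z_3$ defines an open book supporting the canonical contact structure [CNP]. Its page is the Milnor fiber of $z_1^a+z_2^b$, and its monodromy is the boundary multitwist. For $(a,b)=(2,2g+1)$ this gives $Y(g;1)$. For $(a,b)=(9,9)$ it gives $Y(28;1,\dots,1)$ with $r=9$.

(1) Apply Theorem A with $r=1$.

(2) The upper bound is Theorem A. A Stein filling has no handles of index greater than 2, so the fundamental group of its boundary surjects onto $G$. The circle fiber is central, so it dies in $G$. Hence $G$ is a quotient of $\pi_1\Sigma_g$. The free group of rank $k\ge2$ has trivial center and $h=k$, so the bound in (1) is optimal up to the additive constant.

(3) Here $g-2r-8=2$. Every finitely presented group embeds in a finitely presented group with two generators [HNN].

(4) Sufficiency is (1). Necessity follows from the surjectivity used in (2).

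(5) Take $r=n_1=1$ and blow down the section in $Z_j$. This gives a genus $g$ pencil with one base point on a symplectic manifold. Its fundamental group is $G$, because $\delta_1$ is trivial in $\pi_1X_j$. The blow-down takes place inside $\mathcal C$, so Proposition 6.1 gives finitely many homeomorphism types. Blowing up again and using Proposition 7.2 shows that each diffeomorphism type occurs only finitely often. ∎
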